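\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newcommand{\II}{I\hspace{-0.1cm}I}
\newcommand{\III}{I\hspace{-0.1cm}I\hspace{-0.1cm}I}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Pairs of convex surfaces and circle patterns in hyperbolic ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
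Let $S$ be a closed oriented surface of genus $g\geq 2$. Let $h$ be a smooth metric on $S$ of curvature $K>-1$, and let $h^*$ be a smooth metric of curvature $K^*<1$ whose closed contractible geodesics are longer than $2\pi$. We prove that exactly one hyperbolic end contains both a convex surface with induced metric $h$ and a convex surface with third fundamental form $h^*$. The same holds when $h^*$ is replaced by the combinatorics and angles of a Delaunay circle pattern.

In symplectic terms, a Lagrangian submanifold defined by lengths and one defined by angles meet in a single point, transversely. The proof rests on an ordering of their tangent spaces, which reflects the inclusion of convex sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Main statements}

\subsection{Hyperbolic ends and their Lagrangian submanifolds}

Throughout, $S$ is a closed oriented surface of genus $g\geq2$, and $\cT$ is its Teichm\"uller space. A \emph{hyperbolic end} $E$ is a hyperbolic structure on $S\times(0,\infty)$ which is complete at $\infty$ and is completed at $0$ by a concave pleated surface $\partial_0E$. Its ideal boundary $\partial_\infty E$ has a complex projective structure. This identifies the space $\cE$ of ends up to isotopy with the space of complex projective structures on $S$, a symplectic manifold of dimension $12g-12$.

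Prescribing the lengths, or the angles, of a convex surface in $E$ fixes half of these parameters. For polyhedral surfaces this was made precise by Schlenker \cite{Sch25}, following work of Bonsante and Wolf on circle packings \cite{BW}. He showed that prescribing the angles of a Delaunay circle pattern, or the induced or dual metric of a compact polyhedral surface, defines an immersed Lagrangian submanifold of $\cE$.

We ask how such Lagrangians meet. The model is Thurston's theorem, by which an end is determined by the induced metric and the bending lamination of $\partial_0E$, both arbitrary. We show that lengths and angles can still be prescribed independently, and still determine the end, when they are measured on \emph{two unrelated surfaces}.

\subsection{Pairs of smooth surfaces}

\begin{definition}
A \emph{convex surface} in $E$ is a smooth closed embedded surface with positive definite second fundamental form, whose hyperbolic Gauss map is a diffeomorphism onto $\partial_\infty E$. Its fundamental forms are denoted by $I,\II,\III$.

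A smooth metric $h$ on $S$ is \emph{admissible} if it has curvature $K>-1$. A smooth metric $h^*$ is \emph{dual admissible} if it has curvature $K^*<1$ and all its closed contractible geodesics have length greater than $2\pi$.
\end{definition}

These are the usual conditions in the hyperbolic Weyl problem and in its dual.

\begin{theorem}\label{tm:smooth}
Let $h$ be admissible and let $h^*$ be dual admissible. There is a unique triple $(E,\Sigma,\Sigma')$, where $E\in\cE$ and $\Sigma,\Sigma'$ are convex surfaces in $E$, such that the induced metric of $\Sigma$ is isotopic to $h$ and the third fundamental form of $\Sigma'$ is isotopic to $h^*$.
\end{theorem}

No relation between $h$ and $h^*$ is assumed, and the two surfaces may cross. If the curvatures are constant and $K^*=K/(K+1)$, the two surfaces coincide and the statement is Labourie's parameterization of $\cE$ \cite{Lab92b}, which we use in the proof. Thurston's theorem is the formal limit in which both surfaces collapse onto $\partial_0E$.

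\subsection{Delaunay circle patterns}

An \emph{ideal polyhedral surface} $P\subset E$ is the boundary of the convex hull of finitely many points of $\partial_\infty E$, when this hull contains a neighborhood of $\partial_0E$. The planes of its faces bound a Delaunay circle pattern on $\partial_\infty E$. The nerve of the pattern is dual to the $1$-skeleton of $P$, and its intersection angles are the exterior dihedral angles of $P$.

As in \cite{Sch25}, an \emph{admissible weighted graph} $(\Gamma,\theta)$ is the $1$-skeleton of a cell decomposition of $S$ with edge weights in $(0,\pi)$, adding up to $2\pi$ around each face and to more than $2\pi$ along every other contractible cycle. Let $\cP_{\Gamma,\theta}$ be the space of pairs $(E,P)$ with nerve $\Gamma$ and angles $\theta$. Circle packings with triangulated nerve are a special case.

\begin{theorem}\label{tm:pattern}
Let $h$ be an admissible metric and let $(\Gamma,\theta)$ be an admissible weighted graph. There is a unique triple $(E,\Sigma,P)$ such that $(E,P)\in\cP_{\Gamma,\theta}$ and $\Sigma\subset E$ is a convex surface with induced metric isotopic to $h$.
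\end{theorem}

In particular, for each $K\in(-1,0)$, the circle patterns with data $(\Gamma,\theta)$ are parameterized by the induced metric on the surface of constant curvature $K$ in their end.

\subsection{Transversality}

For a convex surface $\Sigma\subset E$, let $L(\Sigma)\subset T_E\cE$ consist of the first-order deformations of $E$ along which $\Sigma$ can be deformed with $I$ fixed. Define $L^*(\Sigma)$ in the same way, with $\III$ fixed. Both are Lagrangian subspaces.

\begin{theorem}\label{tm:transverse}
For any convex surfaces $\Sigma,\Sigma'\subset E$, we have $L(\Sigma)\cap L^*(\Sigma')=0$. If $(E,P)\in\cP_{\Gamma,\theta}$, then $L(\Sigma)$ is also transverse to the image of $T_{(E,P)}\cP_{\Gamma,\theta}$.
\end{theorem}

\subsection{Manifolds with a concave boundary component}

The region between two disjoint convex surfaces is a compact hyperbolic manifold with one convex and one concave boundary component. Theorem \ref{tm:smooth} implies that it is determined by its boundary metric.

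\begin{theorem}\label{tm:shell}
Consider the triples $(E,\Sigma_0,\Sigma_1)$, where $\Sigma_0,\Sigma_1\subset E$ are convex surfaces and $\Sigma_1$ lies strictly outside $\Sigma_0$. Such a triple is determined by the isotopy classes of the two induced metrics.
\end{theorem}

\subsection{A wider perspective}

The closest earlier results replace one of the two surfaces by the conformal structure of $\partial_\infty E$. Schlenker \cite{Sch26} proved that an end is determined by this conformal structure together with either an induced metric of curvature in $(-1,0]$ or a third fundamental form of negative curvature. For circle packings, the corresponding statement is the conjecture of Kojima, Mizushima and Tan \cite{KMT}, of which Li and Xiang \cite{LX} have recently proposed a proof. These problems are formal limits of Theorems \ref{tm:smooth} and \ref{tm:pattern}, with one surface sent to infinity. We do not treat that limit, nor compact or hyperideal polyhedral surfaces. For pairs of surfaces in anti-de Sitter geometry, see \cite{PSS}.

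Several of our tools are classical. The Cauchy--Riemann description of isometric deformations is used by Labourie \cite{Lab92a}. Positive paths of Lagrangian subspaces come from symplectic Sturm theory \cite{Arn}. Lemma \ref{lm:bochner} is a Bochner-type argument, and its case $\phi=\pi/4$ corresponds to the infinitesimal rigidity proved in \cite{Sch26}. Lemma \ref{lm:pogorelov} is an estimate of Pogorelov type. The functional in Section \ref{sc:shell} is a Riemannian form of the action of Baierlein, Sharp and Wheeler \cite{BSW}.

\section{Arguments}

\subsection{Smooth surfaces}

Theorem \ref{tm:smooth} is proved in four steps.
\begin{enumerate}
\item When a convex surface moves outwards, $L(\Sigma)$ turns in the positive direction in the Lagrangian Grassmannian, and $L^*(\Sigma)$ turns in the negative direction.
\item For the surfaces equidistant from a surface $\Sigma_0$ of negative curvature, an integral formula shows that all these subspaces lie in one affine chart. In this chart they are ordered as quadratic forms.
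\item Any convex surface outside $\Sigma_0$ lies between two such equidistant surfaces. By monotonicity its Lagrangians are trapped between theirs. This gives transversality with no assumption on the sign of the curvature.
\item A compactness statement then shows that the number of solutions does not depend on $(h,h^*)$. In Labourie's case it is $1$.
\end{enumerate}

\subsection{Ideal polyhedral surfaces}

We approximate $P$ by smooth surfaces. The speed at which their Lagrangians turn is an $L^2$ norm of the corresponding deformations, and the total amount of turning is bounded. This estimate is enough to pass to the limit in step (3). A volume functional then gives the a priori bounds, and reduces uniqueness to the Fuchsian case.

\section{Background material}

\subsection{Surfaces in $\HH^3$}

We use the hyperboloid model in $\R^{3,1}$. A surface has position $x$, unit normal $N$ and tangent plane $F=\{x,N\}^\perp$, which we identify with $TS$ by $dx$. Its shape operator is $B=dN$. We write $\nabla$ for the Levi-Civita connection of $I$, $J$ for the rotation by $\pi/2$, and $(e_1,e_2)$ for an oriented orthonormal frame. A tangent field $Y$ satisfies
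\begin{equation}\label{eq:dY}
dY=\nabla Y+\langle dx,Y\rangle x-\langle dN,Y\rangle N .
\end{equation}

The determinant is a quadratic form of signature $(2,2)$ on $\mathrm{End}(F)$, with polarization
$$\det(A,T)=\tfrac12(\tr A\tr T-\tr AT).$$
Orthogonality of endomorphisms always refers to this form. If $A$ is self-adjoint, then $\det(JA,T)=0$ exactly when $AT$ is self-adjoint. If $A,A'$ are self-adjoint and positive, then $\det(A,A')\geq\sqrt{\det A\det A'}$, with equality only if they are proportional.

A field of endomorphisms $T$ is \emph{Codazzi} if $d^\nabla T=0$. For such a $T$ and any vector field $U$ on $S$, Stokes' theorem applied to $\langle JU,T\cdot\rangle$ and $\langle JU,\nabla U\rangle$ gives
\begin{equation}\label{eq:stokes}
\int_S\det(\nabla U,T)\,da=0,\qquad \int_S\det(\nabla U)\,da=\frac12\int_SK|U|^2da .
\end{equation}

\subsection{Convex surfaces in hyperbolic ends}\label{ssc:ends}

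Let $\cG_h$ be the set of positive self-adjoint Codazzi tensors $B$ on $(S,h)$ with $\det B=K+1$. Each defines a locally convex equivariant immersion in $\HH^3$, and hence a convex surface in a unique end; every convex surface arises in this way (see \cite[Section 1.3]{Sch26}). Similarly, convex surfaces with $\III=h^*$ correspond, through $B^*=B^{-1}$, to the set $\cG^*_{h^*}$ of positive self-adjoint Codazzi tensors on $(S,h^*)$ with $\det B^*=1-K^*$.

We use the following standard facts. Let $C$ be a closed geodesically convex set containing $\partial_0E$, for instance $\partial_0E$ itself or the region $C(\Sigma)$ inside a convex surface. The distance $d$ to $C$ is convex. Outside $C$ it is $C^{1,1}$, and
\begin{equation}\label{eq:hess}
\Hess(\sinh d)\geq \sinh d\cdot\langle\,,\rangle .
\end{equation}
The nearest-point projection to $C$ extends to the ideal points not in the closure of $C$, and its differential has norm at most $1/\cosh d$. In particular the area of $\partial C$ increases with $C$. Each support plane of $C$ bounds a half-space isometrically embedded in the universal cover $\tilde E$, outside the interior of the lift of $C$.

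Let $V(\Sigma)$ be the volume of $C(\Sigma)$, let $M(\Sigma)=\int_\Sigma\tr B\,da$, and let $\Sigma^r$ be the surface at distance $r$ outside $\Sigma$. By Gauss--Bonnet, $\Area(I)=\Area(\III)+2\pi|\chi(S)|$. Moreover
\begin{equation}\label{eq:steiner}
\Area(\Sigma^r)=\cosh^2r\,\Area(I)+\sinh r\cosh r\,M(\Sigma)+\sinh^2r\,\Area(\III).
\end{equation}
This also holds for $\partial_0E$, with $M$ the length of the bending lamination and $\Area(\III)=0$. If $d$ is the distance to $\partial_0E$, then $\mathrm{div}(\tanh d\,\nabla d)\geq1$ by \eqref{eq:hess}, so that
\begin{equation}\label{eq:iso}
V(\Sigma)\leq\Area(\Sigma).
\end{equation}

Let $m(E)\in\cT$ be the induced metric on $\partial_0E$. Subsets of $\cT$ or $\cE$ are called \emph{bounded} if they are relatively compact.

\begin{lemma}\label{lm:bounded}
Suppose that $m(E_n)$ is bounded and that $E_n$ contains a convex surface $\Sigma_n$, with $\Area(\Sigma_n)$ and $M(\Sigma_n)$ bounded. Then $(E_n)$ is bounded.
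\end{lemma}

\begin{proof}
Comparing the areas of $(\partial_0E_n)^1$ and $\Sigma_n^1$ bounds the length of the bending lamination. The claim follows since Thurston's parameterization is a homeomorphism (see \cite{Dum}).
\end{proof}

\subsection{Surfaces of constant curvature}

\begin{theorem}[Labourie \cite{Lab91,Lab92b}, see also \cite{Maz}]\label{tm:labourie}
Every end is foliated by convex surfaces $S_k$ with $\det B=k$, which go from $\partial_0E$ to $\partial_\infty E$ as $k$ goes from $0$ to $1$. For fixed $k$, the forms $I$ and $\III$ of $S_k$, rescaled to curvature $-1$, define a homeomorphism $\cE\to\cT\times\cT$. The diagonal corresponds to the Fuchsian ends, for which $B=\sqrt k$.
\end{theorem}

Up to isotopy, the pair $(I,B)$ of $S_k$ depends continuously on $E$ in the smooth topology. Comparing a convex surface with the first and last leaves that it touches gives two further facts. If $\det B>k$, the surface lies strictly outside $S_k$. If $\det B\equiv k$, it is equal to $S_k$.

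\subsection{Foliations by convex surfaces}

\begin{lemma}\label{lm:foliation}
Let $\Sigma$ be a convex surface strictly outside a convex surface $\Sigma_0$, and let $d_0$ be the distance to $\Sigma_0$. There is a smooth function $f$ on the closed exterior of $\Sigma_0$ such that:
\begin{itemize}
\item $\Sigma$ is a level set of $f$;
\item $f$ is an affine function of $d_0$ near $\Sigma_0$, and also outside a compact set;
\item for each $s\in[0,1]$, the level sets of $f_s=(1-s)d_0+sf$ form a foliation by convex surfaces.
\end{itemize}
Moreover, the marked length spectra of $I$ and $\III$ on $\Sigma_0$ are bounded above by those on $\Sigma$.
\end{lemma}

\begin{proof}
Let $d_1$ be the signed distance to $\Sigma$. Choose $\delta>0$ such that $\{d_1\geq-2\delta\}$ is disjoint from $\Sigma_0$ and $d_1$ is smooth there, with convex level surfaces. Let $f$ be a regularized maximum, with regularization parameter much smaller than $\delta$, of
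$$\epsilon d_0,\qquad d_1+\delta,\qquad 2d_0-R,$$
the second function being omitted where $d_1\leq-2\delta$. For $\epsilon$ small and $R$ large, these functions dominate near $\Sigma_0$, near $\Sigma$ and near infinity, respectively.

At each point there are $w_0,w_1\geq0$, not both zero, with $df_s=\sum w_i\,dd_i$ and $\Hess f_s\geq\sum w_i\Hess d_i$. Thus $f_s$ is convex along the rays normal to $\Sigma_0$, with positive initial slope, and its level sets are smooth graphs over $\Sigma_0$. A null vector of $\Hess f_s$ is parallel to $\nabla d_i$ whenever $w_i>0$, hence to $\nabla f_s$. The level sets are therefore convex surfaces.

Parameterize such a foliation so that $\dot x=\nu N$, with $\nu>0$. Then $\dot N=\nu x-\nabla\nu$. So $\dot I=2\nu\II$, and $\dot{\III}=2\nu\II$ up to a Lie derivative of $\III$. This proves the last assertion.
\end{proof}

\subsection{The Schl\"afli formula}

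Let $\Sigma$ be a convex surface, and let $\Sigma'$ be a convex or ideal polyhedral surface in the same end. Set
$$W=M(\Sigma)-2V(\Sigma)+2V(\Sigma').$$
Only the signed volume between the two surfaces appears here. By the Schl\"afli formula (see \cite{RS}, and \cite[Section 6]{Sch25} for ideal surfaces), a smooth boundary component contributes $\frac12\int(\tr\dot B+\frac12\langle\dot I,\II\rangle)da$ to the variation of the volume. An ideal polyhedral one contributes $\frac12\sum l_e\dot\theta_e$.

The smooth integrand equals $\frac12\tr(B^{-1}I^{-1}\dot{\III})$. Hence, in a deformation fixing the third fundamental form or the dihedral angles of $\Sigma'$,
\begin{equation}\label{eq:schlafli}
\dot W=\int_\Sigma\det(B,I^{-1}\dot I)\,da .
\end{equation}

\section{Ordering the Lagrangian subspaces}

\subsection{A family of Lagrangians attached to a convex surface}

Identify the Lie algebra of the isometry group with $\fg=\Lambda^2\R^{3,1}$. The holonomy map is a local diffeomorphism (see \cite{Dum}). It identifies $T_E\cE$ with the first cohomology of the equivariant $\fg$-valued forms on $\tilde S$. We identify $\Lambda^4\R^{3,1}$ with $\R$ by setting $N\wedge x\wedge e_1\wedge e_2=1$. Then
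$$\Omega(\alpha,\beta)=\int_S\alpha\wedge\beta$$
is a symplectic form by Poincar\'e duality. Up to a constant, it is the imaginary part of Goldman's form \cite{Gol}.

\begin{definition}
Let $\Sigma$ be a convex surface, and let $y=ax+bN$, where $a,b\geq0$ are constants, not both zero. We denote by $\Lambda_y(\Sigma)\subset T_E\cE$ the space of classes of closed forms $y\wedge T$, where $T$ is an $F$-valued $1$-form.
\end{definition}

By \eqref{eq:dY}, the form $y\wedge T$ is closed if and only if $T$ is Codazzi and is orthogonal to the plane
$$\Pi_y=\mathrm{span}\big(a+bB,\ J(b+aB)\big).$$
The two generators are orthogonal and have positive determinant. So $\det$ is positive definite on $\Pi_y$, and \emph{negative definite on} $\Pi_y^\perp$.

We will also need the differential of a section $\kappa=x\wedge U+N\wedge U'+c\,x\wedge N+c'e_1\wedge e_2$. By \eqref{eq:dY}, modulo $x\wedge N$ and $e_1\wedge e_2$,
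\begin{equation}\label{eq:dk}
d\kappa\equiv x\wedge(\nabla U+cB+c'J)+N\wedge(\nabla U'-c-c'JB).
\end{equation}

\begin{lemma}\label{lm:lagrangian}
The operator $d^\nabla$ on sections of $\Pi_y^\perp$ is elliptic and surjective. Its kernel maps isomorphically onto $\Lambda_y(\Sigma)$, which is Lagrangian and depends smoothly on $\Sigma$ and $(a,b)$.
\end{lemma}

\begin{proof}
The operator is elliptic because $\Pi_y^\perp$ contains no endomorphism of rank one. Deforming $B$ to the identity turns it into the operator defining holomorphic quadratic differentials, so its real index is $6g-6$.

Suppose that $y\wedge T=d\kappa$. By \eqref{eq:dk}, the field $\zeta=bU-aU'$ satisfies
$$\nabla\zeta=-c(a+bB)-c'J(b+aB)\in\Pi_y .$$
Put $A=a+bB$. The positive plane $A^{-1}\Pi_y$ is spanned by the identity and a positively oriented complex structure $j$. So $\Pi_y$ consists of the complex-linear maps from $(TS,j)$ to $(TS,AjA^{-1})$. Thus $\zeta$ is in the kernel of a real-linear Cauchy--Riemann operator on a line bundle of degree $\chi(S)<0$, and $\zeta=0$ by \cite[Theorem C.1.10]{MS}.

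It follows that $c=c'=0$ and that $\kappa=y\wedge Z$ for a tangent field $Z$. The $e_1\wedge e_2$ component of $d\kappa$ is $A(\cdot)\wedge Z$, and it vanishes. Hence $Z=0$ and $T=0$.

The kernel therefore injects into $T_E\cE$, and it has dimension at least $6g-6$. Its image is isotropic, since $y\wedge y=0$. So the dimension is exactly $6g-6$ and the cokernel is zero. Smooth dependence follows.
\end{proof}

The linearized equations defining $\cG_h$ say that $T=\dot B$ is Codazzi and lies in $\Pi_N^\perp$. The corresponding variation of the flat connection \eqref{eq:dY} is $N\wedge T$, up to sign. For $\cG^*_{h^*}$, identify $TS$ with $F$ by $dN$ throughout the deformation. The linearized equations then say that $T=B\dot B^*$ is Codazzi and lies in $\Pi_x^\perp$, and the connection varies by $x\wedge T$, up to sign.

By the implicit function theorem in H\"older spaces and elliptic regularity, $\cG_h$ and $\cG^*_{h^*}$ are manifolds of dimension $6g-6$. They vary smoothly with the metrics and are immersed in $\cE$, with tangent spaces
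$$L(\Sigma)=\Lambda_N(\Sigma),\qquad L^*(\Sigma)=\Lambda_x(\Sigma).$$

For $\phi\in[0,\pi/2]$, write $\Lambda_\phi$ for $\Lambda_y$ with $y=\sin\phi\,x+\cos\phi\,N$. The surface $\Sigma^r$ has position $\cosh r\,x+\sinh r\,N$, normal $\sinh r\,x+\cosh r\,N$, and the same plane $F$. Hence
\begin{equation}\label{eq:equidistant}
L(\Sigma^r)=\Lambda_\phi(\Sigma),\qquad L^*(\Sigma^r)=\Lambda_{\pi/2-\phi}(\Sigma),\qquad\text{where }\tan\phi=\tanh r .
\end{equation}

\subsection{Monotonicity}

A smooth path $(\Lambda_t)$ of Lagrangian subspaces is \emph{positive} if $\Omega(\alpha,\dot\alpha)>0$ for every smooth nonvanishing $\alpha_t\in\Lambda_t$. It is \emph{negative} if the reversed path is positive.

\begin{lemma}\label{lm:monotone}
The path $\phi\mapsto\Lambda_\phi(\Sigma)$ is positive. If convex surfaces $\Sigma_t\subset E$ move outwards with positive normal speed, then $L(\Sigma_t)$ is positive and $L^*(\Sigma_t)$ is negative.
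\end{lemma}

\begin{proof}
Let $\alpha_t=y_t\wedge T_t$, with $T_t$ regarded as an $\R^{3,1}$-valued form. Since $y\wedge y=0$,
\begin{equation}\label{eq:speed}
\Omega(\alpha,\dot\alpha)=\int_S(y\wedge T)\wedge(\dot y\wedge T)=2\int_S|\det T|\,(y\wedge\dot y\wedge e_1\wedge e_2)\,da .
\end{equation}
In the first case $y\wedge\dot y=N\wedge x$, so the last factor is $1$. For a motion with normal speed $\nu$, we have $\dot x\equiv\nu N$ and $\dot N\equiv\nu x$ modulo $F$. The last factor is then $\nu$ for $y=N$, and $-\nu$ for $y=x$.
\end{proof}

\subsection{A chart containing all the Lagrangians}

Fix a convex surface $\Sigma_0\subset E$ of curvature $K\leq0$, for instance one of the $S_k$. Let $\cU$ be the set of Lagrangian subspaces transverse to $L(\Sigma_0)$.

\begin{lemma}\label{lm:bochner}
$\Lambda_\phi(\Sigma_0)\in\cU$ for all $\phi\in(0,\pi/2]$.
\end{lemma}

\begin{proof}
Suppose that $y\wedge T$ and $N\wedge T'$ are closed and differ by $d\kappa$. With $a=\sin\phi>0$, equation \eqref{eq:dk} gives $aT-\nabla U=cB+c'J$. Take determinants, integrate, and use \eqref{eq:stokes}:
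$$a^2\int_S\det T\,da+\frac12\int_SK|U|^2da=\int_S(c^2\det B+c'^2)\,da\geq0 .$$
Both terms on the left are nonpositive. So $\det T\equiv0$, and $T=0$.
\end{proof}

Choose a Lagrangian complement $H$ to $L(\Sigma_0)$. Each $\Lambda\in\cU$ is the graph of a linear map $A:H\to L(\Sigma_0)$. The assignment $q_\Lambda(v)=\Omega(v,Av)$ identifies $\cU$ with the space of quadratic forms on $H$.

We write $\Lambda<\Lambda'$ if $q_{\Lambda'}-q_\Lambda$ is positive definite, and $\Lambda\leq\Lambda'$ if it is positive semidefinite. Strict inequality implies $\Lambda\cap\Lambda'=0$. Closed intervals for this order are compact. For $\alpha_t=v+A_tv$ we have $\Omega(\alpha,\dot\alpha)=\dot q(v)$, so positive paths in $\cU$ are strictly increasing.

\begin{proposition}\label{pr:order}
If $\Sigma$ is any convex surface strictly outside $\Sigma_0$, then $L(\Sigma)$ and $L^*(\Sigma)$ belong to $\cU$, and
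$$L(\Sigma)<\Lambda_{\pi/4}(\Sigma_0)<L^*(\Sigma)<L^*(\Sigma_0).$$
\end{proposition}

\begin{proof}
For $\Sigma=\Sigma_0^r$, this follows from \eqref{eq:equidistant} and Lemmas \ref{lm:monotone} and \ref{lm:bochner}.

In general, take the foliations of Lemma \ref{lm:foliation}. For $r_0>0$ small and $r_1$ large, $\Sigma_0^{r_0}$ and $\Sigma_0^{r_1}$ are leaves of all of them, and $\Sigma$ lies in between. Applying $L$ to the intermediate leaves gives a continuous family of positive paths $(\gamma_s)_{s\in[0,1]}$, all going from $L(\Sigma_0^{r_0})$ to $L(\Sigma_0^{r_1})$.

The set of $s$ such that $\gamma_s\subset\cU$ is open and contains $0$. For such an $s$ the path is increasing, so it lies in the compact interval between its endpoints. This interval does not depend on $s$, so the set is also closed. Thus $\gamma_1\subset\cU$, and
$$L(\Sigma)<L(\Sigma_0^{r_1})<\Lambda_{\pi/4}(\Sigma_0).$$
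The same argument for the negative paths defined by $L^*$ gives $L^*(\Sigma_0^{r_1})<L^*(\Sigma)<L^*(\Sigma_0^{r_0})$.
\end{proof}

Any two convex surfaces lie strictly outside $S_k$ for $k$ small. Taking $\Sigma_0=S_k$ proves the first part of Theorem \ref{tm:transverse}.

\section{Pairs of smooth surfaces}

\subsection{A curvature estimate}

\begin{lemma}\label{lm:pogorelov}
Let $A$ be a positive self-adjoint Codazzi tensor on $(S,h)$. Let $\psi$ be a continuous function which, at each point, is touched from below by a smooth function $\psi_0$ satisfying, at that point,
$$\Hess\psi_0\geq c\,h-c'h(A\cdot,\cdot),$$
where $c,c'>0$ are constants. Then $A$ is bounded in terms of $c$, $c'$, $\sup|\psi|$, $\sup|K|$ and the $C^2$ norm of $\log\det A$.
\end{lemma}

\begin{proof}
Let $\lambda_1\geq\lambda_2$ be the eigenvalues of $A$, and let $R=(1+\sup|K|)/c$. Consider a maximum of $\log\lambda_1+R\psi$. Extend an orthonormal eigenbasis at that point by radial parallel transport. Then $\log A_{11}+R\psi_0$ has a local maximum there.

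The Codazzi equation gives $A_{11;22}=A_{22;11}+K(\lambda_1-\lambda_2)$. Differentiating $\log\det A$ twice gives
$$\sum_i\frac{A_{ii;11}}{\lambda_i}=(\log\det A)_{11}+\sum_{i,j}\frac{A_{ij;1}^2}{\lambda_i\lambda_j}\geq(\log\det A)_{11}+\sum_i\frac{A_{11;i}^2}{\lambda_i\lambda_1}.$$
Therefore
$$0\geq\sum_i\frac{(\log A_{11}+R\psi_0)_{ii}}{\lambda_i}\geq\frac{(\log\det A)_{11}}{\lambda_1}+\frac{Rc-|K|}{\lambda_2}-2Rc' .$$
Since $\lambda_1\geq\sqrt{\det A}$, this bounds $1/\lambda_2$, and hence $\lambda_1$, at the maximum. The bound elsewhere follows.
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{pr:compact}
Let $(E_n)$ be bounded in $\cE$, and let $\Sigma_n\subset E_n$ be convex surfaces parameterized by $S$. Assume one of the following:
\begin{itemize}
\item[(a)] the induced metrics converge smoothly to an admissible metric $h$;
\item[(b)] the third fundamental forms converge smoothly to a dual admissible metric $h^*$.
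\end{itemize}
Then a subsequence of $(B_n)$ converges smoothly to an element of $\cG_h$ in case (a), and a subsequence of $(B_n^{-1})$ converges smoothly to an element of $\cG^*_{h^*}$ in case (b).
\end{proposition}

\begin{proof}
In both cases $\Area(\Sigma_n)$ is bounded, and $\det B_n\geq2k$ for some $k\in(0,1)$. So $\Sigma_n$ lies outside $S_k\subset E_n$. Let $d$ be the distance to $S_k$. The surfaces $S_k$ have uniformly bounded geometry. Hence there is $\delta>0$ such that $S_k^r$ has $\det B<2k$ for all $r\leq\delta$ and all $n$. Comparison at the minimum of $d$ shows that $d>\delta$ on $\Sigma_n$.

\smallskip
\emph{Step 1: $d$ is bounded above on $\Sigma_n$.} In case (a), the area bounds $\min d$, and the diameter of $\Sigma_n$ is bounded, so the claim holds.

In case (b), suppose that $D_n=\max_{\Sigma_n}d\to\infty$. We work in $\tilde E_n$. Let $p$ be the foot on $\tilde S_k$ of a farthest point, and consider the half-space bounded by the tangent plane $Q$ at $p$. Call the normal ray from $p$ the \emph{axis}, and let $t$ be the coordinate of the orthogonal projection onto it.

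On this half-space, $d\geq\dist(\cdot,Q)$. This has two consequences. First, the part $C_n$ of $\{t\geq1\}$ inside $\tilde\Sigma_n$ is a compact convex set, which contains the axis for $1\leq t\leq D_n$. Second, $\{t\geq t_0\}$ projects into a ball of radius $O(e^{-t_0})$ in $\tilde S_k$. So it embeds in $E_n$, for some $t_0\geq1$ independent of $n$.

Let $w(t)$ be the largest distance to the axis in the section of $C_n$ at level $t$. The boundary $\gamma_t$ of this section has length at least $2w(t)$. Since $|\nabla t|\leq1$, the coarea formula bounds $\int_{t_0}^{D_n}w\,dt$ by the area of $\Sigma_n$. We can thus find $r_n$ with $[r_n-1,r_n+2]\subset[t_0,D_n]$ such that the integral of $w$ over this interval tends to $0$. By convexity, $w\to0$ uniformly on $[r_n,r_n+1]$, and the tangent planes of $\tilde\Sigma_n$ there become parallel to the axis.

Let $M_n$ be the integral of $\tr B_n$ over the part of $\tilde\Sigma_n$ where $r_n\leq t\leq r_n+1$. The corresponding piece of $C_n$ converges to a unit segment. Comparing the boundary areas of their $s$-neighborhoods gives
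$$\sinh s\cosh s\,\limsup M_n\leq2\pi\sinh s\cosh s+4\pi\sinh^2s .$$
Letting $s\to0$, we get $M_n\leq2\pi+o(1)$. By the coarea formula, some $\gamma_t$ with $t\in[r_n,r_n+1]$ has length at most $2\pi+o(1)$ for $\III$.

This curve is convex in its plane, with total curvature $2\pi+o(1)$, and that plane is almost orthogonal to $\tilde\Sigma_n$. Its total geodesic curvature in $\tilde\Sigma_n$ is therefore $o(1)$. It bounds a disk $\Delta\subset\tilde\Sigma_n$, the part of $\partial C_n$ beyond level $t$. By Gauss--Bonnet, the area of $\Delta$ for $\III$ is
$$\int_\Delta(K+1)\,da\geq2\pi-o(1).$$
The same bounds on length and area hold for the limit metric $h^*$.

On the other hand, the lengths of the closed contractible geodesics of $h^*$ are bounded away from $2\pi$, by compactness. So $(\tilde S,h^*)$ is $\mathrm{CAT}(c)$ for some $c\in(0,1)$, by \cite[Proposition II.4.16]{BH}. Reshetnyak's majorization theorem \cite{Res} bounds the area enclosed by a Jordan curve shorter than $2\pi/\sqrt c$ by the area of the convex disk of equal perimeter in the sphere of curvature $c$. Thus $\Delta$ has area at most
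$$\frac{2\pi}{1+\sqrt{1-c}}+o(1),$$
a contradiction. We conclude that $\delta<d\leq D$ on $\Sigma_n$, for some constant $D$.

\smallskip
\emph{Step 2: the shape operators are bounded.} In case (a), let $\psi$ be the restriction of $\sinh d$ to $\Sigma_n$. By \eqref{eq:hess}, $\Hess\psi\geq\sinh\delta\,I-\cosh D\,\II$, so Lemma \ref{lm:pogorelov} applies to $B_n$.

In case (b), let $\tau(x)$ be the minimum of $d$ on the plane tangent to $\tilde\Sigma_n$ at $x$. This plane lies outside $\tilde\Sigma_n$, so $\delta\leq\tau\leq D$. By \eqref{eq:hess} the minimum is attained at a point $x'$ with
$$\sinh\delta\,\cosh\dist(x,x')\leq\sinh D .$$
In particular $\psi=-\sinh\tau$ is continuous. Let $z$ be the foot of $x'$ on $\tilde S_k$, developed in $\HH^3$. The segment from $z$ to $x'$ is orthogonal to the tangent plane. So $\psi_0=\langle N,z\rangle$ touches $\psi$ from below at $x$. At that point its Hessian for $\III$ is
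$$-\langle N,z\rangle\III+\langle x,z\rangle\II=\sinh\tau\,\III-\cosh\dist(x,z)\,\II ,$$
and $\dist(x,z)$ is bounded. Lemma \ref{lm:pogorelov} applies to $B_n^{-1}$ on $(S,\III)$.

\smallskip
\emph{Step 3: higher derivatives.} The determinants are bounded below, so the principal curvatures stay in a compact subset of $(0,\infty)$. Fix a point $x_0$, with normal $N_0$. In case (a), the function $u=\langle x,N_0\rangle$ satisfies $uI-\Hess u=\langle N,N_0\rangle\II$, so that
$$\det(u-\Hess u)=(K+1)(1+u^2-|du|^2).$$
In case (b), with derivatives taken for $\III$, the function $u=\langle N,x_0\rangle$ satisfies $u\III+\Hess u=\langle x,x_0\rangle\II$, so that
$$\det(u+\Hess u)=(1-K^*)(1+u^2+|du|^2).$$
On balls of fixed size these Monge--Amp\`ere equations are uniformly elliptic, with solutions bounded in $C^2$. The Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT} bound all derivatives, and the proposition follows.
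\end{proof}

\subsection{Proof of Theorem \ref{tm:smooth}}

Fix $k\in(0,1)$ and a hyperbolic metric $m$. Consider first $h=m/(1-k)$ and $h^*=kh$. Both surfaces must have $\det B=k$, so both are equal to $S_k$. By Theorem \ref{tm:labourie} there is exactly one solution.

Any other pair $(h,h^*)$ can be joined to this one by a smooth path $(h_t,h_t^*)$ of admissible and dual admissible metrics. Indeed, scaling up preserves both conditions, and any compact path of metrics satisfies them once it is multiplied by a large constant. Let
$$Z=\{(t,B,B^*)\ :\ B\in\cG_{h_t}\text{ and }B^*\in\cG^*_{h_t^*}\text{ define the same end}\}.$$
By the first part of Theorem \ref{tm:transverse}, the projection $Z\to[0,1]$ is a local diffeomorphism.

It is also proper. For some $k'>0$, all the surfaces appearing in $Z$ have $\det B>k'$, and so lie strictly outside $S_{k'}$. By Lemma \ref{lm:foliation}, the marked length spectra of $I$ and $\III$ on $S_{k'}$ are bounded by those of $h_t$ and $h_t^*$. The two hyperbolic metrics attached to $S_{k'}$ are thus bounded in $\cT$, and the ends are bounded by Theorem \ref{tm:labourie}. Proposition \ref{pr:compact} now shows that $Z$ is compact.

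Hence $Z\to[0,1]$ is a covering. One of its fibers is a single point, so all of them are. \qed

\section{Ideal polyhedral surfaces}

Fix an admissible weighted graph, and write $\cP=\cP_{\Gamma,\theta}$. We use three known results.
\begin{itemize}
\item[(P1)] $\cP$ is a manifold of dimension $6g-6$, and $\cP\to\cE$ is an immersion \cite{Sch25}.
\item[(P2)] The map $\cP\to\cT$ given by the conformal structure at infinity is proper \cite{SY}. Hence so is $\cP\to\cE$.
\item[(P3)] Exactly one point of $\cP$ has a Fuchsian end. This is the existence and uniqueness of Delaunay circle patterns on hyperbolic surfaces \cite{BS}.
\end{itemize}

\subsection{Representing the deformations}

Let $(E,P)\in\cP$. Identify $S$ with $\partial_\infty E$, and let $S'$ be the complement of the vertices of $P$. The Gauss map identifies $S'$ with the set of pairs $(x,N)$, where $x\in P$ and $N$ is the outward normal of a support plane at $x$. Thus $S'$ is made of the faces of $P$ and of one flat strip $e\times[0,\theta_e]$ for each edge $e$. These hyperbolic and flat metrics belong to the conformal class at infinity.

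We parameterize smooth convex surfaces by the inverse of their Gauss map as well. The conformal class at infinity is then that of $I((1+B)\cdot,(1+B)\cdot)$.

In either case, $\|\alpha\|$ denotes the $L^2$ norm of a vector-valued $1$-form $\alpha$. It is computed with the conformal structure at infinity, and with the Euclidean norms for which the frame $(x,N,e_1,e_2)$ is orthonormal. If $\alpha$ is $\fg$-valued, $\mu(\alpha)$ denotes its component in $N\wedge F$.

\begin{lemma}\label{lm:represent}
Let $u\in T_E\cE$ be the image of a vector tangent to $\cP$ at $(E,P)$. Then $u$ is represented by closed bounded forms $\alpha_i$, vanishing near the vertices, such that $\|\alpha_i\|$ is bounded and $\|\mu(\alpha_i)\|\to0$.
\end{lemma}

\begin{proof}
Let $n_f$ be the unit normal of a lifted face $f$, let $\dot n_f$ be its variation, and set
$$A_f=\{\kappa\in\fg:\kappa\, n_f=\dot n_f\}.$$
The variation of the holonomy is a cocycle. It defines an affine action of $\pi_1S$ on $\fg$, which permutes these affine subspaces. If an edge $e$ separates $f$ and $f'$, then $\langle n_f,n_{f'}\rangle$ is stationary, so $A_e=A_f\cap A_{f'}$ is not empty.

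Place a vertex $v$ at infinity in the upper half-space model. The edges at $v$ are vertical lines over the vertices $z_e$ of a Euclidean polygon whose angles are stationary. After subtracting some $\kappa_v\in\fg$ from the deformation, $v$ stays at infinity and the sides of the polygon keep their directions. Then $\kappa_v+\dot z_e\partial_z\in A_e$. Near $v$, define
$$\kappa=\kappa_v+p\,\partial_z ,$$
where $p=\dot z_e$ on the strip of $e$, and $p$ is affine in the horizontal coordinate on each face.

Using a partition of unity, extend $\kappa$ to an equivariant locally Lipschitz map from the lift of $S'$ to $\fg$, sending each face into its $A_f$ and each strip into its $A_e$. This is possible because the constraints are affine and have constant local solutions. The values of $d\kappa$ annihilate $N$, so $\mu(d\kappa)=0$.

Let $t$ be the logarithm of the height near $v$. The norm of $\partial_z$ is $O(e^{-t})$. So near $v$ the form $d\kappa$ is bounded on the faces, which have finite area, and it vanishes on the strips. Let $\chi$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define $\kappa_i$ by replacing $p$ with $\chi(t-i)p$ near each vertex.

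Then $\kappa_i$ extends to an equivariant locally Lipschitz map on $\tilde S$, constant near each vertex. So $\alpha_i=d\kappa_i$ represents $u$, up to a sign convention. The only term contributing to $\mu(\alpha_i)$ is $\chi'(t-i)\,dt\,p\,\partial_z$, which has norm $O(e^{-i})$. The other terms have bounded norm.
\end{proof}

\subsection{Transversality}

\begin{proof}[Proof of the second part of Theorem \ref{tm:transverse}]
Let $u$ be as in Lemma \ref{lm:represent}. Choose $\Sigma_0=S_k$ strictly inside both $P$ and $\Sigma$. Let $\mathcal I\subset\cU$ be the compact interval between $\Lambda_{\pi/4}(\Sigma_0)$ and $L^*(\Sigma_0)$. By Proposition \ref{pr:order}, $L(\Sigma)$ is transverse to every element of $\mathcal I$. In view of (P1), it suffices to find $\Lambda\in\mathcal I$ containing $u$.

\smallskip
\emph{Smoothing.} Let $d_0$ be the distance to $\Sigma_0$. Let $\eta$ be a smooth convex function on $\R$ vanishing exactly on $(-\infty,0]$. For each lifted face $f$, let $\eta_f$ be $\eta(\langle x,n_f\rangle)$ on the half-space of $\tilde E$ beyond $f$, and $0$ elsewhere. By \eqref{eq:hess} these half-spaces have bounded projections to $\tilde\Sigma_0$, so they form a locally finite family. Each $\eta_f$ is convex. As in Lemma \ref{lm:foliation}, the equation
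$$d_0/j+j\sum_f\eta_f=1$$
defines a convex surface outside $\Sigma_0$.

As $j\to\infty$, the regions inside these surfaces converge on compact sets to the region inside $P$. For $\xi\in S'$, the point $x(\xi)$ is a strict local minimum of the Busemann function of $\xi$ on that region. It follows that the maps $(x,N)$ converge locally uniformly on $S'$. We can therefore choose convex surfaces $\Sigma_i$ in this sequence, and numbers $\epsilon_i>0$ tending to $0$, such that in the frames of $\Sigma_i$
$$\|\alpha_i\|\leq C,\qquad\|\mu(\alpha_i)\|\leq\epsilon_i .$$
Here and below, $C$ denotes various constants independent of $i$ and $b$.

\smallskip
\emph{Two estimates.} Let $b\in(0,1/2]$, let $y=x+bN$ on $\Sigma_i$, and let $\beta=y\wedge T$ be closed. The components of $\alpha_i$ along $x\wedge N$ and $e_1\wedge e_2$ pair to zero with $\beta$. Its component in $x\wedge F$ pairs only with $bN\wedge T$. So
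\begin{equation}\label{eq:pairing}
|\Omega(u,\beta)|\leq C(b+\epsilon_i)\|T\| .
\end{equation}

Next, write $T=\hat T(1+B)$ and use an eigenbasis of $B$. The eigenvalues $p_1,p_2$ of $(1+bB)(1+B)^{-1}$ and $p'_1,p'_2$ of $(b+B)(1+B)^{-1}$ all lie in $[b,1]$. The condition $T\in\Pi_y^\perp$ reads
$$p_2\hat T_{11}+p_1\hat T_{22}=0,\qquad p'_1\hat T_{12}=p'_2\hat T_{21} .$$
Hence $2|\det\hat T|\geq b|\hat T|^2$, and
\begin{equation}\label{eq:coercive}
b\,\|T\|^2\leq2\int_S|\det T|\,da .
\end{equation}

\smallskip
\emph{Choice of $b$.} Let $q_i(b)$ be the quadratic form of $\Lambda_{x+bN}(\Sigma_i)$. This subspace is $L^*(\Sigma_i^r)$, where $\tanh r=b$. So it belongs to $\mathcal I$, and $q_i$ is decreasing. Fix a Euclidean norm on $H$, and set $\sigma_i(b)=-\tr q_i'(b)>0$. Since $\mathcal I$ is compact, $\int_0^{1/2}\sigma_i\,db\leq C$. There is therefore $b_i\in[\epsilon_i,1/2]$ such that
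$$b_i\,\sigma_i(b_i)\leq \frac{C}{|\log 2\epsilon_i|}.$$

Let $\Lambda^i=\Lambda_{x+b_iN}(\Sigma_i)$, and let $\beta\in\Lambda^i$ project to a unit vector of $H$. By \eqref{eq:speed}, $2\int|\det T|\,da\leq\sigma_i(b_i)$. Together with \eqref{eq:pairing} and \eqref{eq:coercive}, this gives
$$\Omega(u,\beta)^2\leq C\,b_i\,\sigma_i(b_i)\longrightarrow0 ,$$
uniformly in $\beta$. So $u$ is $\Omega$-orthogonal to any accumulation point $\Lambda\in\mathcal I$ of $(\Lambda^i)$. As $\Lambda$ is Lagrangian, $u\in\Lambda$.
\end{proof}

\subsection{Deforming the metric}

Call a \emph{solution for $h$} a pair consisting of a point $(E,P)\in\cP$ and a tensor $B\in\cG_h$ which defines the same end $E$.

\begin{lemma}\label{lm:lift}
Let $(h_t)_{t\in[0,1]}$ be a smooth path of admissible metrics. Each solution for $h_0$ extends uniquely to a smooth path of solutions for $(h_t)$. In particular the number of solutions does not depend on $h$.
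\end{lemma}

\begin{proof}
Theorem \ref{tm:transverse} gives local existence and uniqueness. It remains to show that a path of solutions defined on $[0,t_1)$ has an accumulation point at $t_1$.

Let $W=M(\Sigma)-2V(\Sigma)+2V(P)$. By \eqref{eq:iso},
\begin{equation}\label{eq:MW}
0\leq M(\Sigma)\leq W+2\Area(\Sigma).
\end{equation}
By \eqref{eq:schlafli}, $|\dot W|\leq C\,M(\Sigma)$. Gronwall's lemma shows that $W$ and $M(\Sigma)$ are bounded along the path. The projection $\Sigma\to\partial_0E$ does not increase lengths, so $m(E)$ is bounded. The ends are then bounded by Lemma \ref{lm:bounded}. Now (P2) and Proposition \ref{pr:compact}(a) provide the accumulation point.
\end{proof}

\subsection{Proof of Theorem \ref{tm:pattern}}

Fix $k\in(0,1)$. Choose a smooth family $(h_Y)_{Y\in\cT}$ of metrics of curvature $k-1$ representing the points of $\cT$. Let $Z$ be the set of pairs formed by $Y\in\cT$ and a solution for $h_Y$. For these solutions $\Sigma=S_k$, so $Y$ and $B$ are determined by $E$. By (P3), $Z$ has exactly one point with a Fuchsian end.

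The projection $Z\to\cT$ is a local diffeomorphism by Theorem \ref{tm:transverse}, and it lifts smooth paths by Lemma \ref{lm:lift}. So it is a covering, and it is trivial since $\cT$ is simply connected. We show that each sheet contains a Fuchsian point. There is then only one sheet, and the theorem follows from Lemma \ref{lm:lift}.

Regard $W$ as a function of $Y$ on a given sheet. The area of $\Sigma$ is constant, so $W$ is bounded below by \eqref{eq:MW}.

\smallskip
\emph{$W$ is proper.} On a sublevel set, $M(\Sigma)$ is bounded by \eqref{eq:MW}, and so $\Area(\Sigma^2)$ is bounded by \eqref{eq:steiner}. Let $d$ be the distance to $\partial_0E$. Let $C_1$ be the convex set of points inside $P$ with $d\leq1$, and let $l_e$ be the length of $e\cap\{d<1\}$. The boundary of the $1$-neighborhood of $C_1$ lies inside $\Sigma^2$ and contains a sector of a tube around each of these segments. Comparing areas,
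$$\sinh1\cosh1\sum_e\theta_el_e\leq\Area(\Sigma^2).$$
So the $l_e$ are bounded.

The rest of an edge consists of two rays. By \eqref{eq:hess}, $\sinh d\geq\sinh1\cosh s$ along each of them, where $s$ is arc length. Their projections to $\partial_0E$ thus have bounded length. Hence the whole $1$-skeleton of $P$ projects to a graph of bounded length in $\partial_0E$. Each closed curve on $S$ is homotopic to a fixed edge path, so $m(E)$ is bounded. By Lemma \ref{lm:bounded} the ends are bounded, and therefore so is $Y$.

\smallskip
\emph{A minimum of $W$ is Fuchsian.} At a minimum, let $c=1-k$ and solve $2cf-\Delta f=\tr B$ on $(S,h_Y)$. Since the curvature is $-c$, the tensor $cf-\Hess f$ is Codazzi. So
$$Q=B-cf+\Hess f$$
is self-adjoint, traceless and Codazzi. Up to a Lie derivative, $h_Y(Q\cdot,\cdot)$ is therefore tangent to the family $(h_Y)$. By \eqref{eq:stokes}, Lie derivatives do not contribute to \eqref{eq:schlafli}, and
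$$0=\int_S\det(B,Q)\,da=\int_S\det Q\,da .$$
Thus $Q=0$, and $B=cf-\Hess f$. At a maximum of $f$ we have $B\geq cf$, so $cf\leq\sqrt k$. At a minimum we have $0<B\leq cf$, so $cf\geq\sqrt k$. Hence $f$ is constant, $B=\sqrt k$, and the end is Fuchsian. \qed

\section{Manifolds with a concave boundary component}\label{sc:shell}

\begin{proof}[Proof of Theorem \ref{tm:shell}]
Let $(E,\Sigma_0,\Sigma_1)$ and $(E',\Sigma'_0,\Sigma'_1)$ have the same induced metrics up to isotopy. By Lemma \ref{lm:foliation}, the region between $\Sigma_0$ and $\Sigma_1$ is foliated by convex surfaces. Parameterize them by $t\in[0,1]$ along the normal flow, with metrics $h_t$, shape operators $B_t$ and speed $\nu_t>0$. Then $h_t^{-1}\dot h_t=2\nu_tB_t$. Set
$$\mathcal A=2\int_0^1\!\!\int_S\nu_t\det B_t\,da\,dt .$$
Define $h'_t,B'_t,\nu'_t$ and $\mathcal A'$ in the same way for $E'$.

Let $h^*$ be the third fundamental form of $S_k\subset E$, for some $k$. It is dual admissible, since its curvature is negative. For admissible $h$, let $B(h)\in\cG_h$ and $W(h)$ be the shape operator and the value of $W$ for the solution of Theorem \ref{tm:smooth} with data $(h,h^*)$. They are smooth along smooth paths, and $W(h)$ depends only on the isotopy class of $h$.

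By uniqueness, $B(h_t)=B_t$. So \eqref{eq:schlafli} gives $W(h_1)-W(h_0)=\mathcal A$. Along the second path, $B(h'_t)$ and $B'_t$ are positive and have the same determinant, by the Gauss equation. Therefore
$$\mathcal A=W(h'_1)-W(h'_0)=2\int_0^1\!\!\int_S\nu'_t\det\big(B(h'_t),B'_t\big)\,da\,dt\geq\mathcal A' .$$
Exchanging the two triples gives $\mathcal A'\geq\mathcal A$. Equality thus holds, which forces $B(h'_t)=B'_t$ for all $t$. Taking $t=0$ and $t=1$ shows that the two triples coincide.
\end{proof}

\begin{thebibliography}{Lab92b}

\bibitem[Arn85]{Arn} V. I. Arnold, \emph{The Sturm theorems and symplectic geometry}, Funct. Anal. Appl. 19 (1985).

\bibitem[BSW62]{BSW} R. F. Baierlein, D. H. Sharp and J. A. Wheeler, \emph{Three-dimensional geometry as carrier of information about time}, Phys. Rev. 126 (1962).

\bibitem[BS04]{BS} A. I. Bobenko and B. A. Springborn, \emph{Variational principles for circle patterns and Koebe's theorem}, Trans. Amer. Math. Soc. 356 (2004).

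\bibitem[BW23]{BW} F. Bonsante and M. Wolf, \emph{Projective rigidity of circle packings}, arXiv:2307.08972.

\bibitem[BH99]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Dum09]{Dum} D. Dumas, \emph{Complex projective structures}, Handbook of Teichm\"uller theory II, EMS, 2009.

\bibitem[GT01]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[Gol84]{Gol} W. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. 54 (1984).

\bibitem[KMT03]{KMT} S. Kojima, S. Mizushima and S. P. Tan, \emph{Circle packings on surfaces with projective structures}, J. Differential Geom. 63 (2003).

\bibitem[Lab91]{Lab91} F. Labourie, \emph{Probl\`eme de Minkowski et surfaces \`a courbure constante dans les vari\'et\'es hyperboliques}, Bull. Soc. Math. France 119 (1991).

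\bibitem[Lab92a]{Lab92a} F. Labourie, \emph{M\'etriques prescrites sur le bord des vari\'et\'es hyperboliques de dimension 3}, J. Differential Geom. 35 (1992).

\bibitem[Lab92b]{Lab92b} F. Labourie, \emph{Surfaces convexes dans l'espace hyperbolique et $\mathbb{CP}^1$-structures}, J. London Math. Soc. 45 (1992).

\bibitem[LX26]{LX} S. Li and X. Xiang, \emph{Projective circle packings in a prescribed conformal class}, arXiv:2612.20434.

\bibitem[Maz19]{Maz} F. Mazzoli, \emph{Constant Gaussian curvature foliations and Schl\"afli formulas of hyperbolic 3-manifolds}, arXiv:1910.06203.

\bibitem[MS12]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS, 2012.

\bibitem[PSS26]{PSS} R. Prosanov, J.-M. Schlenker and G. A. Smith, \emph{On $(2,1)$-dimensional anti-de Sitter spacetimes with convex boundary}, arXiv:2610.05506.

\bibitem[Res68]{Res} Yu. G. Reshetnyak, \emph{Inextensible mappings in a space of curvature no greater than $K$}, Siberian Math. J. 9 (1968).

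\bibitem[RS99]{RS} I. Rivin and J.-M. Schlenker, \emph{The Schl\"afli formula in Einstein manifolds with boundary}, Electron. Res. Announc. Amer. Math. Soc. 5 (1999).

\bibitem[Sch25]{Sch25} J.-M. Schlenker, \emph{Projective rigidity of circle patterns and polyhedral surfaces in hyperbolic ends}, arXiv:2508.15339.

\bibitem[Sch26]{Sch26} J.-M. Schlenker, \emph{Equivariant isometric immersions of surfaces in hyperbolic space}, arXiv:2609.32300.

\bibitem[SY18]{SY} J.-M. Schlenker and A. Yarmola, \emph{Properness for circle packings and Delaunay circle patterns on complex projective structures}, arXiv:1806.05254.

\end{thebibliography}

\end{document}
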